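\documentclass[10pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{titlesec}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\rb}{\overline{\rho}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GO}{GO}

\titleformat{\section}[hang]
{\normalfont\filright\large}{\thesection. }{0pt}{\upshape\bfseries}
\titleformat{\subsection}[hang]
{\itshape}{\thesubsection \ - }{0pt}{}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\theoremstyle{definition}
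\newtheorem{defi}[theo]{Definition}

\title{On the images of maximally induced Galois representations:\\
a short proof of a theorem of Zenteno}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2017 Zenteno gave local conditions which keep the residual images of a
compatible system of $n$-dimensional Galois representations out of the maximal
subgroups of geometric type of the finite symplectic and orthogonal groups. We
give a short, self-contained proof of this theorem. One count of eigenvalues at
an auxiliary prime excludes the reducible, tensor product, tensor induced and
extraspecial cases, so that a global argument is needed only once. The proof
applies to a single representation of any dimension $n\geq 5$, without a
polarization and under weaker conditions on the auxiliary primes.
\end{abstract}

\section{Introduction}

The image of a continuous representation $\rb:G_\Q\to\GL_n(\Fl)$ is a Galois
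group over $\Q$. To apply this to the inverse Galois problem one must show that
the image is large, and a first step is to rule out the geometric classes in
Aschbacher's description \cite{As84} of the subgroups of the classical groups.

Khare and Wintenberger \cite[Lemma 6.3]{KW} obtained large images in dimension
$2$ by prescribing the ramification at an auxiliary prime $q$ which splits in
suitable fields of small degree. Khare, Larsen and Savin \cite{KLS} carried the
idea to higher dimension, and Arias-de-Reyna, Dieulefait and Wiese \cite{ADW}
used tame inertia weights to make one prime $q$ serve for varying $\ell$.
Building on these works, Zenteno \cite[Theorem 6.4]{Ze19} excluded all maximal
subgroups of geometric type for compatible systems which are maximally induced
at $q$. That theorem, the main result of \cite{Ze19}, is Theorem \ref{zen}
below. The original proof uses three lemmas on metacyclic groups, a
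ramification result for induced representations from \cite{ADW}, a second one
for tensor induced representations, and the tables of extraspecial normalizers
in \cite{KL90}. Stronger conclusions are reached in \cite[Theorem 2.2]{KLS} and
\cite{Ze21}, but those arguments rest on the Larsen--Pink theorem, and their
hypotheses involve its constants.

In this paper we prove Zenteno's theorem with linear algebra and basic
ramification theory. More precisely, inertia at $q$ provides a non-scalar
element $\tau$ of prime order $p$ which is conjugate to $\tau^q$, where $q$ has
order $n$ modulo $p$. No such element exists in dimension less than $n$. On the
other hand, each of the following structures on $V=\Fl^n$ comes with a space of
dimension less than $n$:
\begin{center}
\begin{tabular}{l|l}
structure preserved & smaller space\\ \hline
a subspace $W$ & $W$ and $V/W$\\
$V_1\otimes\cdots\otimes V_t$, factors possibly permuted
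 & $V_1\oplus\cdots\oplus V_t$\\
a group $R$ of symplectic type & $R/Z(R)$
\end{tabular}
\end{center}
All these cases are therefore excluded locally at $q$. What remains is a direct
sum decomposition of $V$, and only there do we use the weights at $\ell$ and
the splitting of $q$.

The main simplification is the second line of the table. It merges the two
tensor cases and removes the need to study the ramification of tensor induced
representations. The third line replaces the tables of \cite{KL90}. The other
ideas are known. The eigenvalue count is that of \cite[Lemma 2.1]{KLS}, and the
splitting argument goes back to \cite{KW}. Lemma \ref{inertia} is
\cite[Proposition 3.4]{ADW} with a better bound. Our condensed proof keeps the
digit estimate and the repeated eigenvalue used there, and a close variant for
$n=6$ is in \cite[Lemmas 3.4 and 3.6]{BCZ}. In other settings, tensor
structures have been excluded by means of an element of large prime order
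\cite{GPPS} or of local monodromy \cite{KT}. None of these results is assumed
in our proof.

Finally, we observe that if $q$ is the only ramified prime of the system, then
the conclusion holds for almost all $\ell$ with no splitting condition on $q$.

\subsection*{Notation}
We write $G_K=\Gal(\overline K/K)$, and $I_v\subseteq D_v\subseteq G_\Q$ for an
inertia group and a decomposition group at a prime $v$. Ramification always
refers to finite primes, and Galois representations are continuous. The
semi-simplified reduction of an $\ell$-adic representation $\rho$ is denoted by
$\rb$. Throughout, $n\geq5$ and $V=\Fl^n$. The symmetric group on $t$ letters
is $S_t$, and $Z(R)$ is the center of a group $R$.

\section{Preliminaries on classical groups}\label{sec:groups}

Let $\F=\F_{\ell^r}$. In \cite[Definition 6.2]{Ze19}, a maximal subgroup of
$\GSp_n(\F)$ or $\GO_n^\pm(\F)$ is said to be of \emph{geometric type} if it
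preserves i) a proper non-zero subspace, ii) a direct sum decomposition,
iii) an extension field structure, iv) a tensor product of two spaces or
v) a tensor power decomposition, or if vi) it normalizes an absolutely
irreducible group which is extraspecial or of symplectic type. These are the
classes $\mathcal C_1,\mathcal C_2,\mathcal C_3,\mathcal C_4,\mathcal C_7$ and
$\mathcal C_6$ of \cite[Chapter 4]{KL90}. We work with a wider notion, which
involves neither $\F$ nor the bilinear form.

\begin{defi}
A subgroup $G\subseteq\GL(V)$ is \emph{geometric} if it satisfies one of the
following conditions.
\begin{itemize}
\item[(G1)] $G$ stabilizes a subspace $W$ with $0\neq W\neq V$.
\item[(G2)] $G$ permutes the summands of a decomposition
$V=V_1\oplus\cdots\oplus V_t$, with $t\geq2$ and all $V_i\neq0$.
\item[(G3)] There is a decomposition $V=V_1\otimes\cdots\otimes V_t$, with
$t\geq2$ and all $\dim V_i\geq2$, such that each $g\in G$ is given by a
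permutation $w\in S_t$ and isomorphisms $g_i:V_i\to V_{w(i)}$. That is,
$g(v_1\otimes\cdots\otimes v_t)$ is the pure tensor with $g_iv_i$ in position
$w(i)$.
\item[(G4)] $n=u^m$ with $u$ prime, and $G$ normalizes an irreducible subgroup
$R\subseteq\GL(V)$ such that $R/Z(R)\cong\F_u^{2m}$.
\end{itemize}
\end{defi}

Subgroups and conjugates of geometric groups are geometric, and so is every
maximal subgroup of geometric type. Indeed, after extending scalars to $\Fl$,
the definitions of the classes give (G1) in case i), (G2) in case ii), (G3) in
cases iv) and v), and (G4) in case vi). In case iii) the group normalizes a
field $E$ with $\F\subsetneq E\subseteq\mathrm M_n(\F)$. It then permutes the
primitive idempotents of the subalgebra $E\otimes_\F\Fl\cong\Fl^{[E:\F]}$ of
$\End(V)$, and their images form a decomposition as in (G2).

\section{Regular representations}

We recall some standard facts from \cite[\S1]{Se72}. The group $I_\ell$ is an
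extension of a procyclic group by a pro-$\ell$ group, so its finite quotients
of order prime to $\ell$ are cyclic. A fundamental character
$\psi_r:I_\ell\to\Fl^\times$ of niveau $r$ has order $\ell^r-1$. The
fundamental characters of that niveau are the $\psi_r^{\ell^j}$, and if
$r\mid h$ then $\psi_h^{1+\ell^r+\cdots+\ell^{h-r}}$ is one of them.

As in \cite{ADW}, a representation $\rb:G_\Q\to\GL(V)$ is \emph{regular with
tame inertia weights at most $k$} if $\rb|_{I_\ell}$ is upper triangular in
some basis, with diagonal characters
\[
\psi_{r_i}^{\ell^j(a_{i,1}+a_{i,2}\ell+\cdots+a_{i,r_i}\ell^{r_i-1})}
\qquad(1\leq i\leq s,\quad 0\leq j<r_i),
\]
where $r_1+\cdots+r_s=n$ and the weights $a_{1,1},\dots,a_{s,r_s}$ are $n$
distinct integers between $0$ and $\min(k,\ell-1)$. In particular
$k\geq n-1$.

\begin{lemm}\label{inertia}
Let $\ell>kn+1$, and assume that a twist of $\rb$ by a character is regular
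with tame inertia weights at most $k$. If $\rb(I_\ell)$ permutes the non-zero
summands of a decomposition $V=V_1\oplus\cdots\oplus V_t$, then it stabilizes
each of them.
\end{lemm}

\begin{proof}
Twisting does not change the permutations, so we may assume that $\rb$ itself
is regular. Let $h$ be a common multiple of the $r_i$. The diagonal characters
are $\psi_h^{c_1},\dots,\psi_h^{c_n}$, where the exponents are obtained in base
$\ell$ by taking each cyclic shift of each string $(a_{i,1},\dots,a_{i,r_i})$
and repeating it $h/r_i$ times. Their units digits are the $n$ weights, so the
$c_j$ are distinct. Moreover
\[
0\leq c_j\leq k\,\frac{\ell^h-1}{\ell-1}<\frac{\ell^h-1}{n}.
\]
Hence, for $1\leq e\leq n$, the integers $ec_1,\dots,ec_n$ are distinct modulo
$\ell^h-1$.

The action on the summands and the character $\psi_h$ define a homomorphism
$I_\ell\to S_t\times\Fl^\times$. As $t\leq n<\ell$, its image has order prime
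to $\ell$ and is therefore cyclic. Let $\sigma\in I_\ell$ map to a generator,
and put $g=\rb(\sigma)$. Then $\psi_h(\sigma)$ has order $\ell^h-1$, so $g^e$
has $n$ distinct eigenvalues whenever $1\leq e\leq n$. If $g$ moved some $V_i$
in a cycle of length $e>1$, then $g^e$ would stabilize $V_i$ and $gV_i$ and
have the same eigenvalues on both, which is impossible. Thus $\sigma$, and with
it all of $I_\ell$, has trivial image in $S_t$.
\end{proof}

\section{Maximally induced representations}\label{sec:max}

Let $\ell,p,q$ be distinct primes such that $q$ has order $n$ modulo $p$. Since
$n$ divides $p-1$, we have $p>n$. For such primes, with $n$ even and $q>n$, a
representation $\rho:G_\Q\to\GL_n(\Ql)$ is \emph{maximally induced of $S$-type}
(resp.\ \emph{$O$-type}) \emph{at $q$ of order $p$} \cite[\S5]{Ze19} if
\[
\rho|_{D_q}\cong\Ind_{G_{\Q_{q^n}}}^{G_{\Q_q}}(\chi_q)\otimes\alpha .
\]
Here $\Q_{q^n}/\Q_q$ is the unramified extension of degree $n$, $\alpha$ is an
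unramified character, and $\chi_q$ is a character which has order $p$ on
inertia and which, via class field theory, sends $q$ to $-1$ (resp.\ $1$).

In either case $\rho|_{I_q}$ is a sum of characters of order $p\neq q$. These
factor through the procyclic tame quotient, so $\rho(I_q)$ has order $p$.
Reduction modulo $\ell$ is injective on $p$-th roots of unity, hence
\begin{equation}\label{order}
\rb(I_q)\text{ has order }p.
\end{equation}
This is the only consequence of the definition that we need. It will be
combined with the following count.

\begin{lemm}\label{count}
Let $W$ be a vector space of dimension less than $n$ over a field of
characteristic different from $p$. If $x\in\GL(W)$ satisfies $x^p=1$ and is
conjugate to $x^q$, then $x=1$.
\end{lemm}

\begin{proof}
Over an algebraic closure, $x$ is diagonalizable and its set of eigenvalues is
stable under $\zeta\mapsto\zeta^q$. An eigenvalue $\zeta\neq1$ would give $n$
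distinct eigenvalues $\zeta,\zeta^q,\dots,\zeta^{q^{n-1}}$.
\end{proof}

\section{Study of the images}

We first state Zenteno's theorem, including the choice of primes made in
\cite[Lemma 6.3]{Ze19}.

\begin{theo}\label{zen}
Let $k,n,N\in\N$ with $n\geq6$ even. Let $M$ be an integer exceeding $17$, $n$,
$N$ and $kn!+1$ and, if $n=2^m$, every prime factor of
$2\prod_{i=1}^m(2^{2i}-1)$. Let $L_0$ be the compositum of the number fields of
degree at most $n!$ in which no prime greater than $M$ ramifies. Let $p,q>M$ be
distinct primes with $p\equiv1\bmod n$, $q^{n/2}\equiv-1\bmod p$ and $q$
completely split in $L_0$. Let $\{\rho_\ell:G_\Q\to\GL_n(\Ql)\}_\ell$ be a
family of representations such that:
\begin{itemize}
\item each $\rho_\ell$ is unramified at the primes not dividing $Nq\ell$;
\item for $\ell>kn!+1$, some twist of $\rb_\ell$ by a power of the cyclotomic
character is regular with tame inertia weights at most $k$;
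\item for $\ell\neq p,q$, $\rho_\ell$ is maximally induced of $S$-type (resp.\
$O$-type) at $q$ of order $p$.
\end{itemize}
Then, for every $\ell\neq p,q$ and every $r$, no maximal subgroup of geometric
type of $\GSp_n(\F_{\ell^r})$ (resp.\ $\GO_n^\pm(\F_{\ell^r})$) contains the
image of $\rb_\ell$.
\end{theo}

\begin{rema}
In \cite{Ze19} it is also assumed that the family is a totally odd polarizable
compatible system, that $\ell\neq2$, and that $n\geq10$ in the orthogonal case.
We do not need these assumptions. Here, as in \cite[\S5]{Ze19}, the condition
that $q$ has order exactly $n$ modulo $p$ is part of the definition of a
maximally induced representation.
\end{rema}

We will deduce Theorem \ref{zen} from a statement about a single residual
representation.

\begin{theo}\label{main}
Let $n\geq5$, let $\ell,p,q$ be distinct primes such that $q$ has order $n$
modulo $p$, and let $\Sigma$ be a set of primes. Let $\rb:G_\Q\to\GL(V)$ be
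unramified outside $\Sigma\cup\{q,\ell\}$, and assume that:
\begin{itemize}
\item[(a)] $\rb(I_q)$ has order $p$;
\item[(b)] $q$ splits completely in every number field of degree at most $n$
which is unramified outside $\Sigma$;
\item[(c)] either $\ell\in\Sigma$, or a twist of $\rb$ is regular with tame
inertia weights at most $k$, where $\ell>kn+1$.
\end{itemize}
Then $G=\rb(G_\Q)$ is not geometric.
\end{theo}

For the proof, let $\tau$ generate $\rb(I_q)$ and let $\varphi\in\rb(D_q)$ be
the image of an arithmetic Frobenius element. By (a), $\rb$ is tamely ramified
at $q$, so
\begin{equation}\label{rel}
\tau^p=1\qquad\text{and}\qquad\varphi\tau\varphi^{-1}=\tau^q\neq\tau .
\end{equation}
In particular $\tau$ is not a scalar. We exclude (G1)--(G4) in turn. Hypotheses
(b) and (c) are used only for (G2).

\subsection{Reducible cases}\label{sec:red}

Suppose that $\rb(D_q)$ stabilizes a subspace $W$ with $0\neq W\neq V$. By
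\eqref{rel} and Lemma \ref{count}, $\tau$ acts trivially on $W$ and on $V/W$.
So $\tau$ is unipotent, which is impossible for an element of order
$p\neq\ell$. Hence $\rb|_{D_q}$ is irreducible, and (G1) fails.

\subsection{Imprimitive and field extension cases}

Suppose that (G2) holds, and consider the action $G_\Q\to S_t$ on the summands.
It is unramified at $q$, because $\rb(I_q)$ has prime order $p>n\geq t$. If
$\ell\notin\Sigma$, it is unramified at $\ell$ by (c) and Lemma \ref{inertia}.
So it is unramified outside $\Sigma$. The stabilizer of $V_1$ is therefore
$G_K$ for a number field $K$ of degree at most $n$ which is unramified outside
$\Sigma$. By (b) we have $D_q\subseteq G_K$. Thus $\rb(D_q)$ stabilizes $V_1$,
contrary to \S\ref{sec:red}.

\subsection{Tensor product and tensor induced cases}

Suppose that (G3) holds, and put $d_i=\dim V_i$. For integers $a,b\geq2$ we
have $a+b\leq ab$, with equality only if $ab=4$. Since $n\geq5$, this gives
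\begin{equation}\label{sum}
d_1+\cdots+d_t\leq d_1+d_2\cdots d_t<d_1d_2\cdots d_t=n .
\end{equation}

An element $g\in G$ determines its permutation $w$, and determines each $g_i$
up to a scalar. Indeed, the subalgebras $\End(V_i)$ of $\End(V)$ are distinct,
and conjugation by $g$ maps $\End(V_i)$ onto $\End(V_{w(i)})$ by
$y\mapsto g_iyg_i^{-1}$. We obtain a homomorphism $G\to S_t$, which kills
$\tau$ because $p>t$. Hence $\tau=\tau_1\otimes\cdots\otimes\tau_t$ with
$\tau_i\in\GL(V_i)$, and each $\tau_i^p$ is a scalar.

Call $y\in\GL(V_i)$ \emph{normalized} if $y^p=1$ and $\det y=1$. Any $y$ whose
$p$-th power is a scalar has exactly one normalized scalar multiple. To see
this, rescale $y$ so that $y^p=1$. Then $\det y$ lies in the group $\mu_p$ of
$p$-th roots of unity, we are still free to multiply $y$ by any $z\in\mu_p$,
and $z\mapsto z^{d_i}$ is a bijection of $\mu_p$ because $d_i<p$.

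Let $x_i$ be the normalized multiple of $\tau_i$, and let $\varphi$ be given by
$w\in S_t$ and $\varphi_i:V_i\to V_{w(i)}$. By \eqref{rel}, the elements
$\varphi_ix_i\varphi_i^{-1}$ and $x_{w(i)}^q$ are proportional. Both are
normalized, so they are equal. Consequently, the automorphism of
$V_1\oplus\cdots\oplus V_t$ which restricts to $\varphi_i$ on each $V_i$
conjugates
\[
x=x_1\oplus\cdots\oplus x_t
\]
to $x^q$. By \eqref{sum} and Lemma \ref{count}, $x=1$. So $\tau$ is a scalar, a
contradiction.

\subsection{Extraspecial cases}

Suppose that (G4) holds. Then $G$ acts linearly on $R/Z(R)\cong\F_u^{2m}$ by
conjugation, and $u\leq n<p$. We have $2m<n$, since $2m\leq4$ for $m\leq2$ and
$2m<2^m$ for $m\geq3$. By \eqref{rel} and Lemma \ref{count}, $\tau$ acts
trivially on $R/Z(R)$. So for each $y\in R$ we have $\tau y\tau^{-1}=zy$ with
$z\in Z(R)$, and $z$ is a scalar by Schur's lemma. From $\tau^p=1$ we get
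$z^p=1$, and taking determinants gives $z^n=1$. Hence $z=1$. Thus $\tau$
commutes with the irreducible group $R$ and is a scalar, a contradiction.

\subsection{Conclusion}

None of (G1)--(G4) holds, which proves Theorem \ref{main}.\qed

\begin{proof}[Proof of Theorem \ref{zen}]
Fix $\ell\neq p,q$, and let $\Sigma$ be the set of primes not exceeding $M$.
Since $N<M$, the representation $\rb_\ell$ is unramified outside
$\Sigma\cup\{q,\ell\}$. Hypothesis (a) is \eqref{order}. Hypothesis (b) holds
because the fields in question lie in $L_0$. Hypothesis (c) holds because
$\ell\notin\Sigma$ implies $\ell>M>kn!+1\geq kn+1$. By Theorem \ref{main} the
image of $\rb_\ell$ is not geometric. By Section \ref{sec:groups}, it lies in
no maximal subgroup of geometric type.
\end{proof}

\section{Compatible systems with prescribed local conditions}

In Theorem \ref{zen} the primes $p$ and $q$ depend on $k$. In automorphic
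constructions such as that of \cite[\S7]{Ze19}, however, the local component at
$q$ is prescribed first and the weights are known only afterwards. The
following consequence of Theorem \ref{main} allows the choices to be made in
that order.

\begin{coro}\label{cor}
Let $n\geq6$ be even, and let $p,q>n$ be primes such that $q$ has order $n$
modulo $p$. Let $k\in\N$. For each $\ell\neq p,q$, let
$\rho_\ell:G_\Q\to\GL_n(\Ql)$ be unramified outside $\{q,\ell\}$, maximally
induced at $q$ of order $p$, and crystalline at $\ell$ with $n$ distinct
Hodge--Tate weights in an interval of length $k$. Then the image of $\rb_\ell$
is not geometric for any $\ell>kn+1$ different from $p$ and $q$.
\end{coro}

\begin{proof}
Apply Theorem \ref{main} with $\Sigma=\emptyset$. Hypothesis (a) is
\eqref{order}. Hypothesis (b) holds by Minkowski's theorem that $\Q$ is the
only number field unramified at all primes. For (c) we use Fontaine--Laffaille
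theory \cite{FL}: if a crystalline representation of $G_{\Q_\ell}$ has distinct
Hodge--Tate weights in an interval of length $k\leq\ell-2$, then a cyclotomic
twist of its semi-simplified reduction is regular with tame inertia weights at
most $k$.
\end{proof}

\begin{rema}
Let $\pi$ be a regular algebraic, essentially self-dual, cuspidal automorphic
representation of $\GL_n(\A_\Q)$, unramified outside $q$, whose Langlands
parameter at $q$ is $\Ind(\chi_q)$ with $\chi_q$ as in Section \ref{sec:max}.
By local-global compatibility \cite[Theorem 2.1.1]{BLGGT}, the compatible
system attached to $\pi$ satisfies the hypotheses of Corollary \ref{cor} for
some $k$. The construction of such $\pi$ is a separate question, discussed in
\cite[\S7]{Ze19}, and we do not revisit it.
\end{rema}

\end{document}
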